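# On the finiteness and the exact number of solutions to the load flow equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The load flow equations describe the steady states of an alternating current network. The known root counts for these equations either bound the isolated solutions or assume generic admittances. We study networks with one slack bus and $n$ buses of prescribed complex power, and we allow arbitrary admittances. We first show that a lossless network in which these $n$ buses consume real power has finitely many complex solutions. We then give a closed formula for their number, which does not depend on the loads. The same formula holds for every reciprocal lossy network and almost all loads. Finally, we show that finiteness for all loads does not survive losses. There are networks of consumers, joined by inductive lines with arbitrarily small ratios $R/X$, that have a closed curve of physical steady states.

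## 1. Introduction

An alternating current network on the buses $0,\dots,n$ is described by an admittance matrix $Y$. Its steady states are the solutions of the *load flow equations*

$$
V_k\,\overline{\sum_{l=0}^n Y_{kl}V_l}=S_k\qquad\text{for }k=1,\dots,n \tag{1.1}
$$

in the complex voltages $V_1,\dots,V_n$. Here $V_0=1$, and $S_k$ is the complex power injected at bus $k$. These equations usually have several solutions. Methods for finding all of them [11] rely on knowing that the solutions are isolated and on knowing how many to expect.

Baillieul and Byrnes [2] obtained the bound $\binom{2n}{n}$ for lossless networks with fixed voltage magnitudes. Li, Sauer, and Yorke [7] proved the same bound for the isolated complex solutions of (1.1); see also [10]. Guo and Salam [5] and Molzahn, Mehta, and Niemerg [12] studied how sparsity lowers the count. Chen and Mehta [3] bounded it by the volume of a polytope that depends only on the graph.

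Such bounds do not exclude non-isolated solutions. Lindberg, Zachariah, Boston, and Lesieutre [8] found curves of solutions in lossless networks with identical lines and fixed voltage magnitudes. No real power is injected in their examples. This leaves the basic case of a single source that feeds consumers.

**Question 1.** Does a lossless network of consumers have finitely many solutions for *every* choice of admittances and loads?

We show that it does (Corollary 3.4). The proof also covers lossy networks whose lines have a common ratio $R/X$, under an explicit sign condition on the loads.

Actual networks are sparse and may contain identical lines, so their admittance matrices need not be generic. This leads to the exact form of the counting problem.

**Question 2.** How many complex solutions does a *given* network have?

We express this number as a signed count $N(Y)$ of submatrices of $Y$ (Theorem 4.2). For a lossless network the formula holds at every consuming load. For an arbitrary reciprocal network it holds at almost every load, and it always bounds the number of isolated solutions (Theorem 4.4).

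**Question 3.** Can a lossy network of consumers have infinitely many steady states?

It can, even if all ratios $R/X$ are arbitrarily small. We construct such networks on 49 buses (Theorem 5.1).

Our answers to the first two questions are related to the theory of critical points on hyperplane arrangements. We use the theorem of Orlik and Terao [13], which Varchenko conjectured and proved for real arrangements [15]. Our non-resonance condition is an analogue of Varchenko's condition of unbalanced weights [16]. The function that arises from (1.1) has an additional linear term, and we treat it directly. Haagerup [6] also obtained a root count at special parameters from the properness of a bilinear map, in his work on cyclic roots of prime length. Related generic counts in terms of matroids appear in [1, 4].

Section 2 fixes notation and states the results that we quote. Sections 3, 4, and 5 answer the three questions in order, and Section 6 lists what remains open.

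## 2. Notation and preliminaries

We write $\mathrm i=\sqrt{-1}$, $[n]=\{1,\dots,n\}$, and $\mathbb C^*=\mathbb C\setminus\{0\}$. The transpose and conjugate transpose of a matrix $H$ are $H^\top$ and $H^*$. The submatrix with rows $A$ and columns $C$ is $H[A,C]$. A *general* point is a point of a suitable nonempty Zariski open set.

### 2.1. Networks

A line of impedance $R+\mathrm iX$ between buses $k$ and $l$ gives $Y_{kl}=Y_{lk}=-1/(R+\mathrm iX)$. It is *inductive* if $X>0$ and $R\ge0$. The row sum $\sum_lY_{kl}$ is the *shunt* at bus $k$. The shunt is a capacitor if it is a positive multiple of $\mathrm i$.

We write $S_k=P_k+\mathrm iQ_k$ and call bus $k$ a **consumer** if $P_k<0$. A network is

- **reciprocal** if $Y=Y^\top$;
- **lossless** if $\mathrm iY$ is Hermitian;
- **uniform** of type $\zeta=R+\mathrm iX\neq0$ if $\zeta Y$ is Hermitian.

Lossless networks are uniform of type $\mathrm i$. A network without shunts whose line impedances are real multiples of $\zeta$ is uniform of type $\zeta$.

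### 2.2. Algebraic load flow equations

Replacing $\overline{V_k}$ by a new unknown $U_k$, with $U_0=1$, gives the **algebraic load flow system**

$$
U_k\,(YV)_k=\overline{S_k},\qquad V_k\,(\overline YU)_k=S_k\qquad\text{for }k\in[n]. \tag{2.1}
$$

A *complex solution* is a solution of (2.1) in $\mathbb C^{2n}$. The solutions of (1.1) are those with $U=\overline V$, and we call them *physical*.

For any complex matrix $H$ indexed by $0,\dots,n$, define $\Phi_H:(\mathbb C^*)^{2n}\to\mathbb C^{2n}$ by $\Phi_H(U,V)=(a,b)$, where

$$
a_k=U_k\,(HV)_k,\qquad b_k=V_k\,(H^\top U)_k\qquad\text{for }k\in[n]. \tag{2.2}
$$

If $H=\zeta Y$ is Hermitian, then $H^\top=\overline\zeta\,\overline Y$. For a uniform network, (2.1) is therefore the system (2.2) with

$$
H=\zeta Y,\qquad a=\zeta\overline S,\qquad b=\overline a. \tag{2.3}
$$

### 2.3. Two counting theorems

We write $\chi$ for the topological Euler characteristic.

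**Theorem 2.1 (Orlik and Terao [13]).** *Let $\ell_1,\dots,\ell_m$ be nonzero affine functions on $\mathbb C^n$ that include the coordinate functions. Let $\mathcal X$ be the set where none of them vanishes. For general $u\in\mathbb C^m$, the form $\sum_ju_j\,d\log\ell_j$ has exactly $(-1)^n\chi(\mathcal X)$ zeros in $\mathcal X$.*

Constant and proportional functions may be allowed here. The former can be dropped and the latter merged.

**Theorem 2.2 (see [9, §3.6]).** *Let $Z_1$ and $Z_2$ be irreducible subvarieties of complementary dimensions in an algebraic torus. For a general point $t$ of the torus, the number of points in $Z_1\cap tZ_2$ is the degree of the stable intersection of their tropicalizations.*

We will use only that this number is unchanged when $Z_2$ is replaced by its complex conjugate. This holds because conjugating an ideal conjugates all of its initial ideals, and so preserves the tropicalization and its multiplicities.

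## 3. Finiteness for non-resonant loads

In this section we show that solutions of (2.2) can leave the torus only when $(a,b)$ approaches one of finitely many hyperplanes. These hyperplanes do not depend on $H$.

**Definition 3.1.** A point $(a,b)\in\mathbb C^{2n}$ is **resonant** if

$$
\sum_{k\in A}a_k=\sum_{l\in B}b_l
$$

for some subsets $A,B\subseteq[n]$ that are not both empty. The set of non-resonant points is denoted $\mathcal N$.

All coordinates of a point of $\mathcal N$ are nonzero. Over such a point, every solution of (2.2) in $\mathbb C^{2n}$ lies in $(\mathbb C^*)^{2n}$.

**Lemma 3.2.** *Let $U_k(t)$ and $V_k(t)$, for $k\in[n]$, be nonzero formal Laurent series of orders $\alpha_k$ and $\beta_k$. Suppose that the series $a_k(t)$ and $b_k(t)$ defined by (2.2) have no poles. Then, for every integer $m\neq0$,*

$$
\sum_{k:\ \alpha_k=m}a_k(0)=\sum_{l:\ \beta_l=-m}b_l(0).
$$

*Proof.* Put $I(t)=(HV(t))_0$ and $J(t)=(H^\top U(t))_0$. Fix $\lambda\in\mathbb C^*$. We expand $U(\lambda t)^\top H\,V(t)$ first by rows and then by columns. By (2.2), this gives

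$$
I(t)+\sum_{k=1}^na_k(t)\frac{U_k(\lambda t)}{U_k(t)}
=J(\lambda t)+\sum_{l=1}^nb_l(\lambda t)\frac{V_l(t)}{V_l(\lambda t)} .
$$

The quotients are power series with constant terms $\lambda^{\alpha_k}$ and $\lambda^{-\beta_l}$. The series $I(t)$ and $J(\lambda t)$ may have poles, but their coefficients of $t^0$ do not depend on $\lambda$. Comparing coefficients of $t^0$, we see that the Laurent polynomial

$$
\sum_ka_k(0)\lambda^{\alpha_k}-\sum_lb_l(0)\lambda^{-\beta_l}
$$

is constant in $\lambda$. Its coefficient of $\lambda^m$ therefore vanishes for $m\ne0$. ∎

**Theorem 3.3.** *For every matrix $H$, the map $\Phi_H$ is proper over $\mathcal N$. There is an integer $d(H)\ge0$ such that, for every $(a,b)\in\mathcal N$, the system (2.2) has finitely many solutions, and their number counted with multiplicity is $d(H)$.*

*Proof.* We use the valuative criterion, which for complex varieties can be tested on formal Laurent series. Let $(U(t),V(t))$ be an arc in the torus whose image has a limit in $\mathcal N$ at $t=0$. If some $\alpha_k$ or $\beta_l$ were nonzero, Lemma 3.2 would make this limit resonant. Hence all orders are zero, and the arc has a limit in the torus. This proves properness.

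Both $\mathcal N$ and $\Phi_H^{-1}(\mathcal N)$ are affine, so the map between them is finite. If $\Phi_H^{-1}(\mathcal N)$ is empty, we take $d(H)=0$. Otherwise we have a finite map between smooth irreducible varieties of dimension $2n$. Such a map is flat, so all of its fibers have the same length. ∎

We can now answer Question 1.

**Corollary 3.4.** *Consider a uniform network of type $\zeta=R+\mathrm iX$. Suppose that the numbers $XP_k-RQ_k$, for $k\in[n]$, are all negative or all positive. Then (2.1) has finitely many complex solutions, and their number counted with multiplicity is $d(\zeta Y)$. In particular, this holds for every lossless network in which the buses $1,\dots,n$ are consumers.*

*Proof.* In (2.3) we have $\operatorname{Im}a_k=XP_k-RQ_k=-\operatorname{Im}b_k$. Thus

$$
\operatorname{Im}\Big(\sum_{k\in A}a_k-\sum_{l\in B}b_l\Big)=\sum_{k\in A}(XP_k-RQ_k)+\sum_{l\in B}(XP_l-RQ_l),
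$$

which is nonzero unless $A=B=\varnothing$. So $(a,b)\in\mathcal N$, and Theorem 3.3 applies. The lossless case is $R=0$ and $X=1$. ∎

**Remark 3.5.** The loads with all $XP_k-RQ_k<0$ form a convex set. By properness, no solution path diverges along the segment between two such loads.

**Example 3.6.** The inequalities cannot be weakened to $P_k\le0$. Take the cycle on the buses $0,1,2,3$ with all line impedances equal to $\mathrm i$. For $|w|=1$, the vector $V=(1,w,-1,-w)$ satisfies $YV=-2\mathrm iV$. It therefore solves (1.1) with all $S_k=2\mathrm i$. This family is known from the model with fixed voltage magnitudes [8].

## 4. The exact root count

We now compute $d(H)$. The answer depends only on the ranks of the submatrices of $H$.

**Definition 4.1.** A pair $(A,C)$ of subsets of $[n]$ is **compatible** for $H$ if both of the following hold:

- the column $H[A,\{0\}]$ lies in the column space of $H[A,C]$;
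- the row $H[\{0\},C]$ lies in the row space of $H[A,C]$.

Empty sets are allowed, and the span of an empty family is zero. We define

$$
N(H)=\sum_{(A,C)\text{ compatible}}(-1)^{|A|+|C|}.
$$

Note that $N(\zeta H)=N(H)$ for $\zeta\neq0$.

### 4.1. Uniform networks

Regard $I_k=(HV)_k$, for $k=0,\dots,n$, as affine functions of $(V_1,\dots,V_n)$. Let $\mathcal X\subset\mathbb C^n$ be the set where $V_1\cdots V_n\,I_1\cdots I_n\ne0$, and put

$$
\omega=\sum_{l=1}^nb_l\,d\log V_l-\sum_{k=1}^na_k\,d\log I_k .
$$

For $(a,b)\in\mathcal N$, the first half of (2.2) says that $U_k=a_k/I_k$. The second half then reads

$$
\frac{b_l}{V_l}-\sum_{k=1}^n\frac{a_kH_{kl}}{I_k}=H_{0l}\qquad\text{for }l\in[n].
$$

Thus the solutions of (2.2) are the points of $\mathcal X$ at which

$$
\omega=dI_0. \tag{4.1}
$$

**Theorem 4.2.** *For every matrix $H$ we have $d(H)=N(H)$. Under the hypotheses of Corollary 3.4, the system (2.1) therefore has exactly $N(Y)$ complex solutions, counted with multiplicity.*

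*Proof.* Suppose first that $I_k\equiv0$ for some $k\in[n]$. Then $d(H)=0$. Compatibility does not depend on whether $k\in A$, so $N(H)=0$ as well. We now assume that there is no such $k$.

Consider

$$
\Gamma=\{(V,\kappa)\in\mathcal X\times\mathbb C:\ \omega=\kappa\,dI_0\text{ at }V\}.
$$

These equations determine $b$ from $(V,\kappa,a)$. As $(a,b)$ varies, the sets $\Gamma$ thus form a smooth irreducible variety of dimension $2n+1$. Fix a general $(a,b)$. Then $\Gamma$ is a smooth curve, possibly empty or disconnected. Let $\overline\Gamma$ be its smooth completion. For a general $c\in\mathbb C$, we will compare the two functions

$$
\kappa\qquad\text{and}\qquad\gamma=\kappa\,(c-I_0)
$$

on this curve.

For $\kappa_0\ne0$, the fiber $\kappa=\kappa_0$ is the solution set of (4.1) with parameters $(a,b)/\kappa_0$. A general fiber of $\kappa$ therefore has $d(H)$ points.

For $\gamma_0\neq0$, the fiber $\gamma=\gamma_0$ is the zero set of the form $\omega+\gamma_0\,d\log(c-I_0)$ on $\mathcal X_c=\mathcal X\setminus\{I_0=c\}$. Since $(a,b,c,\gamma_0)$ may be taken general, Theorem 2.1 shows that a general fiber of $\gamma$ has $(-1)^n\chi(\mathcal X_c)$ points.

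We claim that $\kappa$ and $\gamma$ have the same polar divisor on $\overline\Gamma$. The form $\kappa\,dI_0=\omega$ has at most simple poles there. If $I_0$ has a pole of order $m\ge1$ at a point, then $\kappa$ must vanish there to order at least $m$. Both $\kappa$ and $\gamma$ are then regular at that point. At any other point $I_0$ is finite. Since $c$ is general, $c-I_0$ is nonzero at each of the finitely many poles of $\kappa$. This proves the claim.

The size of a general fiber is the degree of the polar divisor, so

$$
d(H)=(-1)^n\chi(\mathcal X_c).
$$

It remains to compute this Euler characteristic. For $A,C\subseteq[n]$, let $F_{A,C}$ be the affine subspace defined by $I_k=0$ for $k\in A$ and $V_l=0$ for $l\in[n]\setminus C$. By inclusion and exclusion,

$$
\chi(\mathcal X_c)=\sum_{A,C}(-1)^{|A|+n-|C|}\Big(\chi(F_{A,C})-\chi\big(F_{A,C}\cap\{I_0=c\}\big)\Big).
$$

For general $c$, the difference in parentheses is $1$ if $F_{A,C}$ is nonempty and $I_0$ is constant on it. Otherwise it is $0$. The space $F_{A,C}$ is nonempty exactly when the column condition of Definition 4.1 holds. In that case $I_0$ is constant on it exactly when $H[\{0\},C]$ annihilates $\ker H[A,C]$, which is the row condition. Hence $(-1)^n\chi(\mathcal X_c)=N(H)$. ∎

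When $H$ is real, Varchenko's convexity argument [15] gives a count without signs.

**Corollary 4.3.** *If $H$ is real, then $N(H)$ is the number of connected components of $\mathcal X\cap\mathbb R^n$ such that the linear part of $I_0$ is positive on every nonzero recession direction of the component.*

*Proof.* Take all $a_k=-1$ and all $b_l=1$. This point is non-resonant, so (4.1) has $N(H)$ solutions, counted with multiplicity. Let $\ell$ run over $V_1,\dots,V_n,I_1,\dots,I_n$, and let $\ell'$ denote the linear part of $\ell$.

At a solution $V$, evaluate (4.1) on the real vector $W=\operatorname{Im}V$ and take imaginary parts. This gives $\sum_\ell\ell'(W)^2/|\ell(V)|^2=0$, so $W=0$. The solutions are thus the real critical points of

$$
\Psi=\sum_\ell\log|\ell|-I_0 .
$$

The Hessian of $\Psi$ is negative definite, so each component contains at most one solution, and that solution is simple.

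If the stated condition holds, $\Psi$ tends to $-\infty$ at the boundary of the component and at infinity, so it has a maximum. If the condition fails, $\Psi$ has a positive derivative everywhere along some recession direction, so it has no critical point. ∎

### 4.2. Reciprocal networks with arbitrary losses

For a network that is not uniform, (2.1) is no longer of the form (2.2). The count for general loads is nevertheless given by the same formula.

**Theorem 4.4.** *Let $Y$ be any complex symmetric matrix. For all $S$ outside a proper real algebraic subset of $\mathbb C^n$, the system (2.1) has exactly $N(Y)$ complex solutions. For every $S$, it has at most $N(Y)$ isolated complex solutions, counted with multiplicity.*

*Proof.* Replace the right-hand sides $(\overline S,S)$ in (2.1) by a general point $(a,b)$. In the torus $(\mathbb C^*)^{2n}$, consider the three affine linear varieties parameterized by

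$$
\Lambda_1=\{(V_k,\,(YV)_k)_{k\in[n]}\},\qquad
\Lambda_2=\{((\overline YU)_k,\,U_k)_{k\in[n]}\},\qquad
\Lambda_3=\{((Y^\top U)_k,\,U_k)_{k\in[n]}\}.
$$

Each is empty or irreducible of dimension $n$. Put $t=(b_k,a_k)_{k\in[n]}$, and let inverses be taken coordinatewise. The solutions of (2.1) correspond to the points of $\Lambda_1\cap t\Lambda_2^{-1}$. The solutions of (2.2) with $H=Y$ correspond to the points of $\Lambda_1\cap t\Lambda_3^{-1}$.

Since $Y=Y^\top$, the variety $\Lambda_2$ is the complex conjugate of $\Lambda_3$. By Theorem 2.2, the two intersections have the same size. By Theorem 4.2 this size is $N(Y)$, because general fibers are reduced. The points $(\overline S,S)$ are Zariski dense in $\mathbb C^{2n}$, which proves the first statement.

An isolated solution of multiplicity $\mu$ splits into $\mu$ solutions under a small general change of the right-hand sides (see, e.g., [14]). This proves the second statement. ∎

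### 4.3. Examples

**Example 4.5.** Suppose that every square submatrix of $Y$ that avoids the entry $Y_{00}$ is nonsingular. Then $(A,C)$ is compatible exactly when $|A|=|C|$. We get

$$
N(Y)=\sum_k\binom nk^2=\binom{2n}n,
$$

which is the classical bound [2, 7].

**Example 4.6.** Consider the complete network with identical lines. Up to a scalar, $Y_{kl}=(n+1)\delta_{kl}-1$. The column condition asks for a vector $x$ supported on $C$, with coordinate sum $\sigma$, such that

$$
(n+1)x_k=\sigma-1\qquad\text{for all }k\in A.
$$

If $C\not\subseteq A$, a unit vector supported in $C\setminus A$ works. If $C=A$, a constant vector works, because $|A|\le n$. If $C\subsetneq A$, the equations force both $\sigma=1$ and $x=0$, which is impossible.

By symmetry, $(A,C)$ is incompatible exactly when one set properly contains the other. The signed count of all pairs is $0$, and the signed count of the pairs with $C\subsetneq A$ is $1-2^n$. Hence

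$$
N(Y)=2^{n+1}-2 .
$$

If the lines are lossless, this is the count at every consuming load. It is exponentially smaller than the generic count $\binom{2n}n$ on the same graph.

## 5. Positive-dimensional solutions for lossy networks

We now show that Corollary 3.4 does not extend to lossy networks of consumers.

**Theorem 5.1.** *For every $\varepsilon>0$ there is a reciprocal network on 49 buses with the following properties.*

1. *Every line is inductive and has $0\le R/X<\varepsilon$, and every shunt is a capacitor.*
2. *$P_k<0$ and $Q_k<0$ for all $k=1,\dots,48$.*
3. *The equations (1.1) have a closed curve of physical solutions.*

We first choose voltages and currents along a curve, with constant power at each bus. We then choose resistances that account for the real power, and finally the reactances. The last step uses the following lemma, which is proved in Appendix A.

**Lemma 5.2.** *Let $\mathsf V$ and $\mathsf C$ be complex matrices of the same size, and let $G$ be real and symmetric. Suppose that*

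- *the columns of $[\operatorname{Re}\mathsf V\ \ \operatorname{Im}\mathsf V]$ are linearly independent,*
- *$\mathsf V^\top\mathsf C$ is symmetric, and*
- *the Hermitian part of $\mathsf V^*\mathsf C$ is $\mathsf V^*G\mathsf V$.*

*Then there is a real symmetric matrix $B$ with $(G+\mathrm iB)\mathsf V=\mathsf C$.*

### 5.1. Twelve rational functions

Let $p_1=1+\mathrm i$, $p_2=-1+\mathrm i$, and $p_3=-\mathrm i$. Consider the closed curve

$$
x(s)=\Big(1,\ \frac1{s-p_1},\ \frac1{s-p_2},\ \frac1{s-p_3}\Big),\qquad s\in\mathbb R\cup\{\infty\},
$$

in $\mathbb C^4$, whose coordinates we call $x_0,\dots,x_3$. There are twelve ordered pairs $(K,L)$ of distinct subsets of $\{1,2,3\}$ with $|K|=|L|$. For each of them, partial fractions give a linear form $\ell_{K,L}$ on $\mathbb C^4$ such that

$$
\ell_{K,L}(x(s))=\frac{\prod_{l\in L}(s-\overline{p_l})}{\prod_{k\in K}(s-p_k)} .
$$

Since $s$ is real,

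$$
\ell_{K,L}(x(s))\ \overline{\ell_{L,K}(x(s))}=1. \tag{5.1}
$$

The table lists these forms together with weights $q_{K,L}$. We set $q_{L,K}=-q_{K,L}$.

| $K,\,L$ | $\ell_{K,L}-x_0$ | $\ell_{L,K}-x_0$ | $q_{K,L}$ |
|---|---|---|---|
| $1,\,2$ | $(2+2\mathrm i)x_1$ | $(-2+2\mathrm i)x_2$ | $-5$ |
| $2,\,3$ | $-x_2$ | $x_3$ | $30$ |
| $3,\,1$ | $-x_3$ | $x_1$ | $30$ |
| $13,\,23$ | $\dfrac{(2+2\mathrm i)x_1+2\mathrm ix_3}{1+2\mathrm i}$ | $\dfrac{(-2+2\mathrm i)x_2+2\mathrm ix_3}{1-2\mathrm i}$ | $25$ |
| $12,\,13$ | $\mathrm ix_1+(-1+\mathrm i)x_2$ | $\dfrac{(-4+4\mathrm i)x_1+x_3}{1+2\mathrm i}$ | $-10$ |
| $12,\,23$ | $(1+\mathrm i)x_1+\mathrm ix_2$ | $\dfrac{(4+4\mathrm i)x_2-x_3}{1-2\mathrm i}$ | $10$ |

**Lemma 5.3.** *On the hyperplane $x_0=0$, the sum of the forms $2\operatorname{Re}\big(\mathrm i\,q_{K,L}\,\ell_{K,L}\overline{\ell_{L,K}}\big)$ over the six rows of the table is*

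$$
M=16|x_1|^2+16|x_2|^2+32|x_3|^2+8\operatorname{Re}(x_1\overline{x_3})+8\operatorname{Re}(x_2\overline{x_3}).
$$

*Proof.* Write each summand as a Hermitian form $\sum_{k,l}m_{kl}\,x_k\overline{x_l}$. Its coefficients are as follows.

| $K,\,L$ | $m_{11}$ | $m_{22}$ | $m_{33}$ | $m_{12}$ | $m_{13}$ | $m_{23}$ |
|---|---|---|---|---|---|---|
| $1,\,2$ | $0$ | $0$ | $0$ | $-40$ | $0$ | $0$ |
| $2,\,3$ | $0$ | $0$ | $0$ | $0$ | $0$ | $-30\mathrm i$ |
| $3,\,1$ | $0$ | $0$ | $0$ | $0$ | $30\mathrm i$ | $0$ |
| $13,\,23$ | $0$ | $0$ | $32$ | $-24-32\mathrm i$ | $4-28\mathrm i$ | $4+28\mathrm i$ |
| $12,\,13$ | $16$ | $0$ | $0$ | $32+16\mathrm i$ | $2+4\mathrm i$ | $-2+6\mathrm i$ |
| $12,\,23$ | $0$ | $16$ | $0$ | $32+16\mathrm i$ | $-2-6\mathrm i$ | $2-4\mathrm i$ |

The column sums are $16,16,32,0,4,4$. ∎

Call a Hermitian form $\sum m_{kl}\,u_k\overline{u_l}$ on $\mathbb C^3$ **dominant** if

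$$
m_{kk}>\sum_{l\ne k}\big(|\operatorname{Re}m_{kl}|+|\operatorname{Im}m_{kl}|\big)\qquad\text{for all }k.
$$

This condition is open, and $M$ satisfies it. Each $m_{kl}$ is a nonnegative combination of $\pm1$ and $\pm\mathrm i$ with total weight $|\operatorname{Re}m_{kl}|+|\operatorname{Im}m_{kl}|$. It follows that a dominant form is a nonnegative combination of the forms $|u_k|^2$ and $|u_k-\mathrm i^ju_l|^2$, where $k<l$ and $0\le j\le3$.

### 5.2. Construction of the network

*Proof of Theorem 5.1.* **The loads.** For $\eta>0$, put

$$
S_{K,L}=-\eta+\mathrm i\,(q_{K,L}-31).
$$

The real and imaginary parts of these numbers are negative. Define the Hermitian form

$$
W=4\sum_{(K,L)}\operatorname{Re}\big(S_{K,L}\,\ell_{K,L}\overline{\ell_{L,K}}\big)
$$

on $\mathbb C^4$, where the sum is over all twelve pairs. We have $S_{K,L}+\overline{S_{L,K}}=-2\eta+2\mathrm iq_{K,L}$. By Lemma 5.3, the restriction of $W$ to $x_0=0$ tends to $4M$ as $\eta\to0$. Fix $\eta>0$ so small that this restriction, which we call $D$, is dominant.

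Put

$$
u_1=\frac{\ell_{1,2}}{2+2\mathrm i},\qquad u_2=-\ell_{2,3},\qquad u_3=-\ell_{3,1}.
$$

Each $u_k$ is $x_k$ plus a multiple of $x_0$. Hence

$$
W=D(u_1,u_2,u_3)+2\operatorname{Re}\Big(\overline{x_0}\sum_{k=1}^3\beta_ku_k\Big)+\beta_0|x_0|^2
$$

for some $\beta_1,\beta_2,\beta_3\in\mathbb C$ and $\beta_0\in\mathbb R$. Write $-\beta_k=\sum_{j=0}^3\gamma_{kj}\,\mathrm i^j$ with all $\gamma_{kj}\ge0$. Choose $\delta>0$ so small that

$$
D'=D-\delta\sum_{k,j}\gamma_{kj}|u_k|^2
$$

is still dominant. Expanding the squares shows that, for some real number $\tau$,

$$
W+\tau|x_0|^2=D'+\sum_{k,j}\frac{\gamma_{kj}}{\delta}\,\big|\delta\,\mathrm i^ju_k-x_0\big|^2 . \tag{5.2}
$$

**The buses.** Besides bus $0$, we take 48 buses $\alpha=(K,L,j)$ with $0\le j\le3$. The load at such a bus is $S_{K,L}$. To each bus we assign two linear forms on $\mathbb C^4$, a voltage and a current:

$$
v_0=x_0,\qquad c_0=\tau x_0,\qquad
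v_\alpha=\mathrm i^j\rho_{K,L}\,\ell_{K,L},\qquad
c_\alpha=\mathrm i^j\,\overline{\big(S_{K,L}/\rho_{K,L}\big)}\ \ell_{L,K}.
$$

Here $\rho_{1,2}=\delta/(2+2\mathrm i)$, $\rho_{2,3}=\rho_{3,1}=-\delta$, and $\rho_{K,L}=1$ for the other nine pairs. In particular, all the forms $\delta\,\mathrm i^ju_k$ occur as voltages. By (5.1),

$$
v_\alpha(x(s))\ \overline{c_\alpha(x(s))}=S_{K,L}\qquad\text{for all }s. \tag{5.3}
$$

Let $\mathsf V$ and $\mathsf C$ be the $49\times4$ matrices whose rows are the voltages and the currents.

**The conductances.** Each of the forms

$$
2\delta u_k,\qquad \delta(u_k-\mathrm i^ju_l),\qquad \delta\,\mathrm i^ju_k-x_0
$$

is a difference of two voltages. Since $D'$ is dominant, (5.2) gives numbers $g_{\alpha\beta}\ge0$, one for each pair of distinct buses, such that

$$
\sum_{\{\alpha,\beta\}}g_{\alpha\beta}\,|v_\alpha-v_\beta|^2=W+\tau|x_0|^2=\operatorname{Re}\sum_\alpha v_\alpha\overline{c_\alpha}.
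$$

Both sums include bus $0$. Let $G$ be the Laplacian matrix with edge weights $g_{\alpha\beta}$. The identity says that $\mathsf V^*G\mathsf V$ is the Hermitian part of $\mathsf V^*\mathsf C$.

**The susceptances.** We check the other two hypotheses of Lemma 5.2. Since $\sum_{j=0}^3\mathrm i^{2j}=0$, we have

$$
\sum_\alpha v_\alpha(x)\,c_\alpha(y)=\tau x_0y_0,
$$

so $\mathsf V^\top\mathsf C$ is symmetric. Next, suppose that $\operatorname{Re}(\mathsf Vx)=0$. The buses with $j=0$ and $j=1$ show that $\ell_{K,L}(x)=0$ for all $(K,L)$. The four forms $\ell_{1,2},\ell_{1,3},\ell_{2,3},\ell_{3,1}$ are linearly independent, so $x=0$. Thus $[\operatorname{Re}\mathsf V\ \ \operatorname{Im}\mathsf V]$ has independent columns. Lemma 5.2 now gives a real symmetric matrix $B_0$ with $(G+\mathrm iB_0)\mathsf V=\mathsf C$.

The 48 voltages $v_\alpha$ with $\alpha\ne0$ span the dual of $\mathbb C^4$, and they are permuted by multiplication by $\mathrm i$. They therefore span it over $\mathbb R$, and they sum to zero. So $-v_0$ is a real combination of them, and we can make all of its coefficients positive by adding a constant. This gives a vector $w\in\mathbb R^{49}$ with positive entries such that $w^\top\mathsf V=0$.

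Put

$$
B=B_0+t\,ww^\top,\qquad Y=G+\mathrm iB .
$$

Then $Y$ is symmetric and $Y\mathsf V=\mathsf C$ for every real $t$. Choose $t$ so large that all entries of $B$ are positive and $B_{\alpha\beta}>g_{\alpha\beta}/\varepsilon$ for $\alpha\ne\beta$.

**Conclusion.** The line between $\alpha$ and $\beta$ has admittance $g_{\alpha\beta}-\mathrm iB_{\alpha\beta}$. It is inductive, and its ratio $R/X$ is $g_{\alpha\beta}/B_{\alpha\beta}<\varepsilon$. The shunt at $\alpha$ is $\mathrm i\sum_\beta B_{\alpha\beta}$, which is a capacitor. This proves property 1, and property 2 holds by the choice of loads.

Finally, the vector $V(s)=\mathsf Vx(s)$ satisfies $V_0(s)=1$ and $YV(s)=\mathsf Cx(s)$. By (5.3), it solves (1.1) for every $s\in\mathbb R\cup\{\infty\}$. These solutions are distinct because $\mathsf V$ and $s\mapsto x(s)$ are injective. This proves property 3. ∎

**Remark 5.4.** If we set all conductances in this network to zero and keep the loads, then Corollary 3.4 applies. The curve disappears, and only finitely many complex solutions remain.

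## 6. Concluding remarks

For Question 1, every lossless network of consumers has finitely many solutions. For Question 2, their number is $N(Y)$, counted with multiplicity, and $N(Y)$ is also the count at almost every load on any reciprocal network. For Question 3, lossy lines with arbitrarily small ratios $R/X$ can produce a curve of steady states.

These results have three limits. The formula counts complex solutions, so it gives only an upper bound on the physical ones. We have not treated generator buses with prescribed voltage magnitudes. Finally, the networks of Theorem 5.1 use large shunt capacitors and loads of low power factor. We do not know whether a connected network of inductive lines without shunts, with all $P_k<0$ and $Q_k<0$, can have infinitely many steady states.

## Appendix A. An elementary lemma

*Proof of Lemma 5.2.* Put $\mathsf Z=-\mathrm i(\mathsf C-G\mathsf V)$. By hypothesis, $\mathsf V^\top\mathsf Z$ is symmetric and $\mathsf V^*\mathsf Z$ is Hermitian. These two facts say that $[\mathsf V\ \ \overline{\mathsf V}]^\top[\mathsf Z\ \ \overline{\mathsf Z}]$ is symmetric. The real matrices

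$$
E=[\operatorname{Re}\mathsf V\ \ \operatorname{Im}\mathsf V],\qquad F=[\operatorname{Re}\mathsf Z\ \ \operatorname{Im}\mathsf Z]
$$

arise from these two block matrices by the same column operations. Hence $E^\top F$ is symmetric.

Let $E^+=(E^\top E)^{-1}E^\top$, and put

$$
B=FE^++(FE^+)^\top-(E^+)^\top E^\top F\,E^+ .
$$

This matrix is real and symmetric, and $BE=F$. Therefore $B\mathsf V=\mathsf Z$, which is the required identity. ∎
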